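\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\rf}{\mathfrak{r}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\tp}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
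\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\len}{length}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Quantum vector bundles on arbitrary coadjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Donin and Mudrov quantized all equivariant vector bundles on semisimple
coadjoint orbits of complex reductive groups. We find the exact range of
orbits for which this is possible. All equivariant vector bundles on an orbit
can be quantized as sheaves if and only if the Lie algebra of the stabilizer
is the direct sum of a semisimple and an abelian Lie algebra. All of them can
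be quantized together with their global sections if and only if the unipotent
radical of the stabilizer has dimension at most one. The proofs are based on
a description of quantum vector bundles by modules over finite W-algebras
and on dimension estimates for varieties of such modules.
\end{abstract}
{\small \underline{Key words}: Quantum vector bundles, coadjoint orbits,
finite W-algebras.\\
\underline{AMS classification codes}: 53D55, 17B08, 17B35.}
\tableofcontents

\section{Introduction}

Let $M=G/H$ be a coadjoint orbit of a connected complex reductive group.
When the functions on $M$ are deformed along the Kirillov bracket, one would
like the equivariant vector bundles to deform to modules. For semisimple
orbits, this was achieved by Donin and Mudrov, \cite[Theorem 8.5]{DM}; see
\cite{H,D} for earlier results. Their dynamical twist turns the sections of
every equivariant bundle into a left module and the sections of a line bundle
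into a bimodule. It also deforms the tensor product of sections. Related
constructions were given in \cite{AL,EE} and, for quantum conjugacy classes,
in \cite{Mu}. In these works the Lie algebra $\h$ of the stabilizer has an
invariant complement in $\g$. Among the orbits of a reductive group, only the
semisimple ones have this property.

Nilpotent orbits have been studied by other means. Quantizations of their
function sheaves correspond to one dimensional representations of finite
W-algebras, \cite{Mo,L3}, and such representations are compared with the
characters of $\h$ in \cite{PT}. Bundles on Lagrangian subvarieties of these
orbits are quantized in \cite{LeY,LY}, and general obstructions to quantizing
a bundle are studied in \cite{BH}. To our knowledge, it has not been
determined on which orbits every equivariant bundle can be quantized.

The present paper answers this question. A general orbit is not affine, so
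there are two versions of the problem, and we solve both.

Firstly, \emph{all equivariant vector bundles on $M$ can be quantized as
sheaves if and only if $\h$ is a reductive Lie algebra}, Theorem \ref{thmA}.
Here ``reductive'' means semisimple plus abelian, and the center of $\h$ may
contain nilpotent elements of $\g$. This class includes all semisimple orbits
and all regular orbits. On such an orbit, every bundle can be quantized over
every quantization of $M$. On any other orbit, there is a bundle which can be
quantized over none of them.

Secondly, \emph{all equivariant vector bundles on $M$ can be quantized
together with their global sections if and only if the unipotent radical of
$H$ has dimension at most one}, Theorem \ref{thmB}. In that case we also
obtain the bimodules and the product of sections of \cite{DM}. The theorem of
Donin and Mudrov is the case of dimension zero.

For $G=GL_n$, the first condition says that on each generalized eigenspace
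the matrix is a scalar or a single Jordan block. The second says, in
addition, that at most one of these restrictions is not scalar, and that it
has size two.

We translate the problem into a question about modules over a finite
W-algebra $W$. This step adapts the restriction functor for Harish-Chandra
bimodules of Losev and Ginzburg, \cite{L2,Gi}. Given the translation,
existence of quantizations follows quickly from known results. The main work
lies in the converse statements. We show that a non-reductive $\h$ has too
many finite dimensional modules for all of them to be limits of $W$-modules.
The idea of such a count comes from Iarrobino's construction of non-smoothable
finite schemes, \cite{I,BI}. The new ingredient is an upper bound for the
dimension of varieties of $W$-modules, Proposition \ref{upper}.

The paper is organized as follows. Section \ref{sQVB} contains the
definitions. In Section \ref{sW} we describe quantum vector bundles on an
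arbitrary orbit in terms of $W$. Section \ref{sVar} is devoted to the
dimension estimates. In Section \ref{sMain} we prove the two main theorems.

Note that we consider only the classical group $G$, not the quantum group,
and we do not require the products to be bidifferential.

\section{Equivariant quantization of vector bundles}
\label{sQVB}
\subsection{Stabilizers}
We identify $\g^*$ with $\g$ by the trace form $(\cdot,\cdot)$ of a faithful
representation of $G$. Let $M$ be the orbit of $\xi=s+e$, where $s$ and $e$
are the semisimple and the nilpotent parts. Let $L$ be the centralizer of
$s$, a Levi subgroup. Include $e$ in an $\mathfrak{sl}_2$-triple $(e,h,f)$ in
$\lf$, and let $\gamma\colon SL_2\to L$ be the corresponding homomorphism
(trivial if $e=0$). The stabilizer of $\xi$ is $H=Q\ltimes R$, where $Q$ is
the centralizer of the triple in $L$ and $R$ is the unipotent radical. The
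operator $\ad h$ defines a grading $\h=\oplus_{i\geq0}\h_i$, with $\q=\h_0$
and $\rf=\oplus_{i>0}\h_i$. We put
$$\rho=\dim R,\qquad q=\dim Q,\qquad n_0=|Q/Q^\circ|.$$

\begin{lemma}\label{stab}
The Lie algebra $\h$ is reductive if and only if the component of $e$ in
every simple ideal of $\lf$ is zero or regular. In this case
$\lf=\q\oplus\kf$, where $\kf$ is a semisimple ideal of rank $\rho$ in which
$e$ is regular, and $H=Q\times R$ with $R$ abelian. If $\h$ is not reductive,
then $\rho\geq3$.
\end{lemma}
\begin{proof}
The algebra $\h$ is reductive if and only if $\rf$ is central in it. Suppose
this holds. We may assume that $\lf$ is simple and $e\neq0$. The sum $\lf'$
of the non-trivial irreducible $\mathfrak{sl}_2$-submodules of $\lf$ is
generated by $\rf$ under $\ad f$, so it commutes with $\q$. Since
$\lf=\q\oplus\lf'$, the subalgebra $\q$ is a proper ideal, hence zero. Thus
the centralizer of $e$ is abelian, and $e$ is regular by \cite{Ku}. The
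converse and the description of $H$ follow from two standard facts: a regular
element has abelian centralizer, and a principal triple has trivial
centralizer in the adjoint group.

Let $\h$ be non-reductive. If $\rf$ is not abelian, then $\rho\geq3$, because
$\rf$ is nilpotent. Otherwise a Cartan subalgebra of $\q$ has a non-zero
weight in $\rf$. Each $\h_i$ is a self-dual $\q$-module, so the opposite
weight occurs too. The weight zero occurs on $e$.
\end{proof}

\subsection{Quantum vector bundles}
For a finite dimensional rational $H$-module $V$, let $V(M)$ denote the
equivariant bundle $G\times_HV$ and its sheaf of sections in the Zariski
topology.

\begin{definition}\label{defQ}
A \emph{quantization of $M$} is a $G$-equivariant sheaf $\A$ of flat and
$t$-adically complete $\C[[t]]$-algebras with $\A/t\A=\Oc_M$, whose
commutator induces the Kirillov bracket. A \emph{quantization of $V(M)$ over
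$\A$}, or a quantum vector bundle, is a $G$-equivariant sheaf $\E$ of left
$\A$-modules, flat and complete over $\C[[t]]$, such that
$\E/t\E\simeq V(M)$ equivariantly. We call $\E$ \emph{global} if every global
section of $V(M)$ lifts to a global section of $\E$.
\end{definition}

The actions of $G$ are assumed to be algebraic, in the following sense. Let
$\hat\A$ and $\hat\E$ be the completions of the stalks at $\xi$ with respect
to the maximal ideal $\m$. We require a compatible action $\tr$ of $\g$ on the
sheaves which makes $\hat\A$ and $\hat\E$ modules over the pair $(\g,H)$,
with $H$ acting rationally modulo each power of $\m$. For a local section $u$,
let $\tilde u(g)$ be the jet of $g^{-1}u$ at $\xi$. We require $\tilde u$ to
be regular in $g$ modulo each power of $\m$ and to satisfy
\begin{equation}\label{taylor}
\tilde u(gg')=g'^{-1}\tilde u(g),\qquad \vec x\,\tilde u=-x\tr\tilde u,
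\qquad g'\in H,\ x\in\g,
\end{equation}
where $\vec x$ is the left invariant vector field.

\begin{remark}
On a semisimple orbit, which is affine, every quantization is global. On any
orbit, suppose that $\C[M][[t]]$ and $\Gamma(V(M))[[t]]$ carry an equivariant
deformed product and module structure, as in \cite{DM}. Since $M$ is
quasi-affine, Ore localization modulo each power of $t$ gives a global
quantization of $V(M)$. Hence our non-existence results apply to the setting
of \cite{DM} as well.
\end{remark}

The next lemma is a standard instance of formal geometry, cf. \cite{BK}.

\begin{lemma}\label{jets}
Passing to jets identifies quantizations of $M$ with $(\g,H)$-equivariant
quantizations of $\hat\Oc_{M,\xi}$. For a fixed $\A$, it is an equivalence
between quantum vector bundles and free $\hat\A$-modules of finite rank with
a compatible $(\g,H)$-action. The fiber of the classical bundle is
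$V=\hat\E/\m\hat\E$.
\end{lemma}
\begin{proof}
Let $F$ be such a module or algebra, and put $V=F/\m F$. Let $\Loc(F)$ be the
sheaf on $M$ of $F$-valued solutions of (\ref{taylor}). These are the flat
sections of the pro-vector bundle $G\times_HF$. The canonical map
$F/tF\to\Hom_\h(\U(\g),V)$ is $\hat\Oc_{M,\xi}$-linear and bijective on the
fiber, hence bijective. Therefore $G\times_H(F/tF)$ is the jet bundle of
$V(M)$. Its de Rham complex is a resolution of $V(M)$ over every affine open
set. Induction on the order in $t$ shows that $\Loc(F)$ is flat and complete,
with reduction $V(M)$. The map $\E\to\Loc(\hat\E)$, $u\mapsto\tilde u$, and
the evaluation map from the jets of $\Loc(F)$ to $F$ respect all the
structures. They are isomorphisms modulo $t$, hence isomorphisms.
\end{proof}

\section{Quantum vector bundles and finite W-algebras}
\label{sW}
\subsection{Finite W-algebras}
Let $W$ be the finite W-algebra of the pair $(\lf,e)$. We recall the
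following facts from \cite{P1,GG} and \cite[Section 2]{P2}.

The algebra $W$ has a $Q$-action and the Kazhdan filtration $\{F_k\}$. Its
associated graded algebra is $\C[\Sc]$, where
$$\Sc=e+\lf_f=e+\q+\rf^-$$
is the Slodowy slice and $\rf^-$ is the part of the centralizer $\lf_f$ of
negative $\ad h$-degree. There is a $Q$-equivariant linear map $\h\to W$,
$a\mapsto\Theta_a$, such that $\Theta_a\in F_{i+2}$ for $a\in\h_i$, and the
symbols of the $\Theta_a$, for $a$ in a homogeneous basis, freely generate
$\C[\Sc]$. This map embeds $\q$ in $W$ as a Lie subalgebra whose adjoint
action is the differential of the $Q$-action. The symbol of $a\in\q$ is the
function $(a,\cdot)$. The center $Z$ of $W$ is identified with the center of
$\U(\lf)$. The restriction to $\Sc$ of a homogeneous invariant polynomial on
$\lf$ is the symbol of an element of $Z$.

Put $y_a=t^{i/2}\Theta_a$ for $a\in\h_i$, and let $\W$ be the
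$\C[t]$-algebra generated by these elements. Only integer powers of $t$ occur
in its relations, since $\gamma(-1)\in Q$ acts on $\h_i$ by $(-1)^i$. By
\cite[Proposition 2.1]{P2} and \cite[Theorem 3.8]{BGK}, the ordered monomials
in the $y_a$ form a $\C[t]$-basis of $\W$, and
\begin{equation}\label{family}
\W/t\W=\U(\h),\qquad \W/(t-c)\W\simeq W\quad\mbox{for } c\neq0 .
\end{equation}
The subalgebra $W_t\subset\W$ generated by $t$ and the elements
$\theta_a=ty_a$ is the homogenization of $W$. Let $\hat W$ be its completion
at the ideal generated by $t$ and the $\theta_a$.

Let $\U(\g_t)$ be the enveloping algebra of $\g[t]$ over $\C[t]$ with the
bracket $t[x,y]$. Let $\hat\U$ be its completion at the ideal generated by
$t$ and all $x-\xi(x)$. We denote this ideal by $\m$ as well. Finally, let
$D$ be the formal Weyl algebra over $\C[[t]]$ in $\dim M$ generators.

\begin{propn}\label{decomp}
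For a suitable choice of $\Theta$, there is a $Q$-equivariant isomorphism
$\hat\U\simeq D\,\hat\tp\,\hat W$ over $\C[[t]]$ such that
\begin{enumerate}
\item $a-\theta_a\in D$ for $a\in\q$;
\item $a-\theta_a\in\C+\C t+\m^2$ for $a\in\h$;
\item the center of $\U(\g_t)$ is mapped to the center of $W_t$, identified
with that of $\U(\lf_t)$, by the Harish-Chandra homomorphism followed by the
translation by $s$.
\end{enumerate}
\end{propn}
\begin{proof}
For $s=0$, the isomorphism with properties 1 and 3 is Losev's decomposition
theorem, \cite[Theorem 3.3.1]{L1}, \cite[Theorem 2.3.1]{L2}. It is stated
there over $\C[[\hbar]]$ with $\hbar^2=t$, and it commutes with the Kazhdan
action of $\C^\times$. The element $(\gamma(-1),-1)\in Q\times\C^\times$
fixes the generators and changes the sign of $\hbar$. Taking its invariants
gives the statement over $\C[[t]]$.

The classes of the $\theta_a$ in $\m/(\m^2+\C t)=\g$ span the kernel $\h$ of
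the Kirillov form. On this kernel, the operation $t^{-1}[\cdot,\cdot]$
induces the bracket of $\h$. By (\ref{family}), the map sending $a$ to the
class of $\theta_a$ is therefore an automorphism of the Lie algebra $\h$. It
is graded, commutes with $Q$, and is the identity on $\q$. Composing $\Theta$
with its inverse, we obtain property 2.

For general $s$, write $\g=\uf^-\oplus\lf\oplus\uf$, where $\p=\lf\oplus\uf$
is parabolic. The action of $\g$ on the open subset $U^-\times L$ of $G/U$
gives an $L$-equivariant homomorphism
$$\U(\g_t)\to D_t(\uf^-)\tp\U(\lf_t),$$
where $D_t(\uf^-)$ is the homogenized algebra of differential operators on
$\uf^-\simeq U^-$. It sends $x\in\lf$ to $1\tp x$ plus a quadratic element of
$D_t(\uf^-)$, and it restricts to the Harish-Chandra homomorphism on the
center. Its classical limit is the map $U^-\times\p\to\g$,
$(g,x)\mapsto\mathrm{Ad}_gx$. This map is \'etale at $(1,\xi)$, because
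$\ad\xi$ is invertible on $\uf^-$. Hence the homomorphism induces an
isomorphism of the completions. It remains to translate $\U(\lf_t)$ by the
character $(s,\cdot)$ and apply the first case to $(\lf,e)$.
\end{proof}

\subsection{A criterion of quantizability}
By a \emph{character} we mean a $Q$-invariant homomorphism of
$\C[t]$-algebras $\ep\colon\W\to\C[[t]]$. It extends to $\hat W$, and we put
$\hat\A_\ep=\hat\U/(\theta_a-t\ep(y_a))\simeq D$. The ideal is stable under
$\g$ and $Q$, so $\hat\A_\ep$ is a $(\g,H)$-algebra. The ideal of
$\hat\A_\ep/t\hat\A_\ep$ in $\hat\Oc_{\g^*,\xi}$ is proper and $\g$-stable,
so it vanishes on the orbit. Comparing dimensions, we get
$\hat\A_\ep/t\hat\A_\ep=\hat\Oc_{M,\xi}$. Thus Lemma \ref{jets} yields a
quantization $\A_\ep$ of $M$.

\begin{definition}
An \emph{$\ep$-deformation} of an $H$-module $V$ is a $Q$-equivariant
$\C[[t]]$-linear right action of $\W$ on $N=V[[t]]$ such that the operators
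$$\pi(a)v=\ep(y_a)v-vy_a$$
coincide with the given action of $a$ for $a\in\q$, and coincide with it
modulo $t$ for all $a\in\h$.
\end{definition}

\begin{propn}\label{crit}
Every quantization of $M$ is isomorphic to some $\A_\ep$. The category of
quantum vector bundles over $\A_\ep$ is equivalent to the category of
$\ep$-deformations, with $Q$-equivariant $\W$-linear maps as morphisms.
Quantizations of $V(M)$ correspond to deformations of $V$. If $\dim V=1$ and
$\W$ acts on $N$ by the character $\ep'$, then the quantum bundle $\E$ is an
$\A_\ep$-$\A_{\ep'}$-bimodule, and
$\mathcal{E}nd_{\A_\ep}(\E)^{op}=\A_{\ep'}$.
\end{propn}
\begin{proof}
Let $\A$ be a quantization. Then $\hat\A$ is a formal Weyl algebra, so its
derivations have the form $t^{-1}\ad b$, with $b$ unique up to $\C[[t]]$. By
the Whitehead lemmas, there is a unique linear map
$\mu\colon[\g,\g]\to\hat\A$ such that $x\tr{}=t^{-1}\ad\mu(x)$ and
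$[\mu(x),\mu(y)]=t\mu([x,y])$. The connected center of $G$ is a torus acting
trivially modulo $t$, so it acts trivially on $\hat\A$. On its Lie algebra we
put $\mu(x)=\xi(x)$. By uniqueness, $\mu$ is $H$-equivariant and reduces to
the classical moment map. It extends to a homomorphism $\hat\U\to\hat\A$. The
generators of $D$ restrict to coordinates on $M$, so $D\to\hat\A$ is an
isomorphism. Hence $\hat W$ is mapped to the center $\C[[t]]$, and $\theta_a$
to $t\C[[t]]$. This defines a character $\ep$ with $\A\simeq\A_\ep$.

Let $\E$ be a quantum bundle over $\A_\ep$. The formula
$$ux=xu-t\,(x\tr u),\qquad u\in\hat\E,\ x\in\g,$$
defines a right action of $\U(\g_t)$ commuting with the left action of
$\hat\A_\ep$. Since $\hat\E\m\subset\m\hat\E$, it extends to $\hat\U$. The
left and right actions agree modulo $t$, so the operators
$\partial_bu=t^{-1}(bu-ub)$ are defined for all $b\in\hat\U$. For $x\in\g$ we
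have $\partial_x=x\tr{}$.

The operators $\partial_b$, where $b$ runs over the Darboux generators of
$D$, commute and form a flat connection on $\hat\E$. By the formal Poincar\'e
lemma, $\hat\E=D\tp_{\C[[t]]}N$, where $N$ is their common kernel, cf.
\cite[Proposition 3.3.1]{L2}. The module $N$ is free over $\C[[t]]$, and
$N/tN=\hat\E/\m\hat\E=V$. As $Q$ is reductive, $N\simeq V[[t]]$ as a
$Q$-module. The right action of $\hat W$ preserves $N$, and
$v\theta_a=t\ep(y_a)v-t\partial_{\theta_a}v\in tN$ for $v\in N$. Hence this
action extends to $\W$, and $\pi(a)=\partial_{\theta_a}|_N$. Property 1 of
Proposition \ref{decomp} gives $\pi(a)=a\tr{}$ on $N$ for $a\in\q$. By the
Leibniz rule, $\partial_b\hat\E\subset\m\hat\E$ for $b\in\m^2$. So property 2
shows that $\pi(a)$ reduces to the action of $a\in\h$ on $V$. Thus $N$ is an
$\ep$-deformation.

Conversely, let $N$ be an $\ep$-deformation of $V$. Then $F=D\tp N$ is a left
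$\hat\A_\ep$-module and a right $\hat\U$-module, and the two actions of
$\hat\U$ agree modulo $t$. Let $x\in\g$ act by $\partial_x$, and let $Q$ act
diagonally. These actions agree on $\q$ by property 1. By property 2, the
action of $\h$ on $F/\m F=V$ is the given one. The $\h$-module
$\m^jF/\m^{j+1}F$ is a quotient of $(\g\oplus\C t)^{\tp j}\tp V$, so $\rf$
acts on it nilpotently. Therefore the action of $\rf$ integrates to $R$, and
$F$ is a $(\g,H)$-module. The two constructions are functorial and mutually
inverse, and Lemma \ref{jets} applies.

If $N$ has rank one, the right action of $\hat\U$ on $D\tp N$ factors through
$\hat\A_{\ep'}\simeq D$. It identifies this algebra with
$\End_D(D\tp N)^{op}$, which gives the last assertion.
\end{proof}

For the trivial bundle on a nilpotent orbit, this is a formal version of the
correspondence of \cite{Mo,L3}.

\begin{example}\label{sp}
Let $M$ be the minimal nilpotent orbit of $Sp_{2n}$, $n\geq3$. Then
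$Q=\{\pm1\}\times Sp_{2n-2}$. Let $V$ be the symplectic space
$(\C^{2n-2},\omega)$ with the trivial action of $R$ and of $\{\pm1\}$. We
claim that $V(M)$ has no quantization. Identify $\h_1$ with $V$ as a
$\q$-module. In a deformation of $V$, the elements $y_u$, $u\in\h_1$, act by
zero, because $\gamma(-1)$ changes their sign. Take linearly independent
$u,v\in V$ with $\omega(u,v)=0$. By \cite[Theorem 1.1(iv)]{P2}, the
commutator $[y_u,y_v]$ acts as a non-zero multiple of
$$t\sum_i\bigl((uz_i)(vz_i^*)+(vz_i^*)(uz_i)\bigr).$$
Here $\omega(z_i,z_j^*)=\delta_{ij}$, and $(uz)\in\q$ is the operator
$w\mapsto\omega(u,w)z+\omega(z,w)u$. The sum takes $w$ to
$2n\bigl(\omega(v,w)u-\omega(u,w)v\bigr)$. It is not zero, which is a
contradiction.
\end{example}

\section{Varieties of representations}
\label{sVar}
Throughout this section, $\h$ is not reductive. The letter $C$ denotes
positive constants depending only on $G$ and $\xi$.

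Let $V_0$ be a finite dimensional $Q$-module. Let $\X$ be the variety of
pairs $(c,\sigma)$, where $c\in\C$ and $\sigma$ is a $Q$-equivariant left
action of $\W/(t-c)\W$ on $V_0$, such that $\sigma(y_a)$ differs from the
given action of $a$ by a scalar for each $a\in\q$. Let $\X^k\subset\X$ be the
open subset where $V_0$ is spanned by the words of length at most $k$ in the
operators $\sigma(y_a)$, applied to some $n_0$ vectors. Its fiber over $c$ is
denoted by $\X^k_c$. We are going to compare the fibers over $c=0$ and over
$c\neq0$.

\subsection{Modules over the stabilizer}
\begin{propn}\label{lower}
There are constants $C_0,\delta_0>0$ with the following property. For
infinitely many $k$, there is a $Q$-module $V_0$ such that $\X_0^{C_0k}$
contains a constructible set of rational $H$-modules of dimension at least
$$\dim\End_QV_0+\delta_0k^{2\rho+q-2}.$$
\end{propn}
\begin{proof}
Embed $Q$ as a closed subgroup in a special linear group. Let
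$P_k\subset\C[Q]$ consist of the polynomials of degree at most $k$ in the
matrix entries, and put $E_k=P_k^*$. The dimension of $E_k$ grows as $k^q$.
As a $Q$-module, $E_k$ is generated by the evaluation at the identity. By the
B\'ezout theorem, an element of $P_k$ which vanishes at a point to order
greater than $Ck$ vanishes on the component of $Q$ through that point. Hence
$E_k$ is spanned by the elements of $\U(\q)$ of degree at most $Ck$, applied
to the evaluations at $n_0$ points, one in each component.

Let $\U(\rf)=\oplus_jU_j$ be the grading by $\ad h$. The dimension of
$\oplus_{j\leq k}U_j$ grows as $k^\rho$, so $\dim U_k\geq k^{\rho-1}/C$ for
infinitely many $k$. For such $k$, consider
$$\tilde V=\bigl(\U(\rf)/\oplus_{j>k}U_j\bigr)\tp E_k,\qquad
T=U_k\tp E_k\subset\tilde V.$$
Here $\rf$ acts by left multiplication and $Q$ acts diagonally. Then
$\tilde V$ is a rational $H$-module of dimension $O(k^{\rho+q})$. It is
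spanned by words of length at most $C_0k$ applied to $n_0$ vectors, for a
suitable integer $C_0$. The subspace $T$ is annihilated by $\rf$.

Write $T=\oplus_\tau\tau^{\oplus m_\tau}$ as a sum of irreducible
$Q$-modules. The matrix elements of $T$ lie in $P_{Ck}$. Hence
$\sum(\dim\tau)^2=O(k^q)$, where the sum is over the $\tau$ that occur. The
Cauchy--Schwarz inequality gives
$$\sum m_\tau^2\geq\frac{(\dim T)^2}{\sum(\dim\tau)^2}
\geq k^{2\rho+q-2}/C.$$
Let $\Gamma$ be the variety of $Q$-submodules of $T$ with multiplicities
$\lfloor m_\tau/2\rfloor$. It is a product of Grassmannians, and
$$\dim\Gamma\geq\tfrac14\sum(m_\tau^2-1)\geq k^{2\rho+q-2}/C-O(k^q).$$
The quotients of $\tilde V$ by these submodules are $H$-modules, all
isomorphic over $Q$ to one module $V_0$.

The $Q$-equivariant surjections $\tilde V\to V_0$ with kernel in $\Gamma$
form a variety of dimension $\dim\Gamma+\dim\End_QV_0$. Each of them defines
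a point of $\X_0^{C_0k}$. A surjection over a given point is a homomorphism
of $H$-modules, so it is determined by the image of a generator of the
$Q$-module $E_k$. Thus the fibers have dimension at most
$\dim V_0=O(k^{\rho+q})$. Since $\rho\geq3$, we have $\rho+q<2\rho+q-2$, and
the assertion follows.
\end{proof}

\subsection{Blocks of finite dimensional $W$-modules}
\begin{lemma}\label{blocks}
There is an integer $\kappa$ such that, for every maximal ideal
$\chi\subset Z$, every finite dimensional quotient algebra of $W/\chi W$ has
length at most $\kappa$ as a $W$-bimodule.
\end{lemma}
\begin{proof}
We may assume that $\lf$ is semisimple. Every ideal of $W$ is stable under
$Q^\circ$. Replacing the kernel of the quotient map by the intersection of
its $Q$-translates, we may assume that it is $Q$-stable.

Losev constructed an inclusion preserving map $I\mapsto I^\dagger$ from
ideals of $W$ to ideals of $\U(\lf)$, such that $I\supset\chi$ implies
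$I^\dagger\supset\chi$. It is injective on $Q$-stable ideals of finite
codimension, \cite[Theorem 1.2.2]{L2}. The ideals of $\U(\lf)$ containing
$\chi$ embed, as an ordered set, in the submodules of a dominant Verma
module, \cite[Theorem 4.3]{BG}. The lengths of the Verma modules over $\lf$
are bounded, since a block of the category $\Oc$ depends only on its integral
Weyl group and the stabilizer of its dominant weight, \cite[Theorem 11]{So}.
So chains of $Q$-stable ideals in our quotient have bounded length. Each step
of a maximal chain is the sum of at most $n_0$ translates of a simple
bimodule.
\end{proof}

We use this lemma as follows. Let $B$ be a finite dimensional quotient of $W$
in which $\chi$ is nilpotent. Then $B$ has at most $\kappa$ simple modules
$S$. Choose orthogonal primitive idempotents $\varepsilon_S$, one for each
$S$, and put
$$\varepsilon=\sum\varepsilon_S,\qquad B'=\varepsilon B\varepsilon,\qquad
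Y'=\varepsilon Y$$
for a $B$-module $Y$. The functor $Y\mapsto Y'$ is a Morita equivalence, and
$\dim\varepsilon_SY$ is the multiplicity $[Y:S]$. The dimension of
$B'/\chi B'$ is the length of the bimodule $B/\chi B$. By the Nakayama lemma,
\begin{equation}\label{gen}
B'\mbox{ is generated by $\kappa$ elements as a $Z$-module.}
\end{equation}

\begin{lemma}\label{ext}
Let $Y$ be a finite dimensional $W$-module on which $\chi$ is nilpotent, and
let $z_1,z_2\in\chi$. Then
$$\dim\Ext^1_W(Y,Y)\leq C\len(Y)\,\len\bigl(Y/(z_1Y+z_2Y)\bigr).$$
\end{lemma}
\begin{proof}
Take $B=W/(\mathrm{Ann}\,Y)^2$. Then $\Ext^1_W(Y,Y)=\Ext^1_{B'}(Y',Y')$. Let
$P$ be the polynomial ring in two variables, acting through $z_1,z_2$. By
(\ref{gen}), the $P$-algebra $B'$ is generated by $\kappa+\rk\lf$ elements.

Consider the restriction map to $\Ext^1_P(Y',Y')$. A class in its kernel is
represented by a derivation $B'\to\End_\C Y'$ vanishing on $P$. Since $P$ is
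central, this derivation takes values in $\End_PY'$. So the kernel has
dimension at most $(\kappa+\rk\lf)\dim\End_PY'$.

The Koszul complex computing $\Ext_P(Y',Y')$ has Euler characteristic zero,
and the trace pairing makes $\Ext^2$ dual to $\Ext^0$. Hence
$\dim\Ext^1_P(Y',Y')=2\dim\End_PY'$. Finally, an endomorphism is determined
by its values on generators, so
$$\dim\End_PY'\leq\dim Y'\cdot\dim Y'/(z_1Y'+z_2Y').$$
The two factors are the lengths in the statement.
\end{proof}

\subsection{Two auxiliary constructions}
Fix a Borel subalgebra $\bb=\tf\oplus\n$ of $\q$. Put $b=\dim\bb$ and
$\nu=\dim\n$, so that $q=b+\nu$. The zero sets in $\Sc$ of the symbols of
$\n$ and of $\bb$ are, respectively, the affine spaces
$$\Sc_\n=e+\bb+\rf^-,\qquad \Sc_\bb=e+\n+\rf^-,$$
of dimensions $\rho+b$ and $\rho+\nu$.

\begin{lemma}\label{two}
There are $z_1,z_2\in Z$ whose symbols have positive degree and cut out a
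subvariety of codimension two in $\Sc_\bb$.
\end{lemma}
\begin{proof}
The invariant $(x,x)$ takes the value $2(e,u)$ at $x=e+v+u$, where $v\in\n$
and $u\in\rf^-$. Since $(e,f)\neq0$, it defines a hyperplane
$\Pi\subset\Sc_\bb$. It suffices to find a non-nilpotent element in $\Pi$,
for then some homogeneous invariant of positive degree does not vanish
identically on $\Pi$.

Let $\lf_0$ be the derived algebra of the centralizer of $\tf$ in $\lf$. It
contains the triple $(e,h,f)$, and $\lf_0\cap\q=0$. Therefore the Slodowy
slice of $\lf_0$ at $e$ lies in $e+\rf^-$. The nilpotent elements have
codimension $\rk\lf_0$ in this slice, \cite[Section 7.4]{Sl}. If
$\rk\lf_0\geq2$, they cannot exhaust its intersection with $\Pi$.

If $\rk\lf_0=1$, then $e=e_\alpha$ for a simple root $\alpha$ of $\lf$, with
respect to a suitable base. By Lemma \ref{stab}, the simple ideal containing
$e$ is not $\mathfrak{sl}_2$. So there is a simple root $\beta$ adjacent to
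$\alpha$. Let $\vartheta$ be the highest root of the subsystem they span. The
cyclic element $e_\alpha+e_\beta+e_{-\vartheta}$ is not nilpotent, \cite{K1}.
The vectors $e_\beta$ and $e_{-\vartheta}$ commute with $f$ and are
orthogonal to $e$. The first lies in $\rf^-$. The second either lies in
$\rf^-$ or is a nilpotent element of $\q$. Hence a $Q^\circ$-conjugate of the
cyclic element belongs to $\Pi$.
\end{proof}

From now on, all $W$-modules are finite dimensional and semisimple over $\q$.
The functor $Y\mapsto Y/\n Y$ is exact on such modules, and $\dim Y/\n Y$ is
the length of $Y$ over $\q$. Fix an integer $m\geq1$. We call a simple
$W$-module $S$ \emph{small} if $\dim S/\n S\leq m$, and \emph{large}
otherwise.

\begin{lemma}\label{small}
There is $w\in W$, depending on $m$, whose symbol does not vanish identically
on $\Sc_\n$, such that $wY\subset\n Y$ whenever all composition factors of
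$Y$ are small.
\end{lemma}
\begin{proof}
Decomposing $Y$ under the center, we may assume that some $\chi$ is nilpotent
on it. Then $Y$ has at most $\kappa$ distinct composition factors.

Suppose first that $[\q,\rf]\neq0$. Choose a homogeneous highest weight
vector $a\in\rf$ of non-zero $\tf$-weight. The element $\Theta_a$ commutes
with $\n$, so it acts on $Y/\n Y$ and shifts the weights. There are at most
$\kappa m$ distinct weights, so we can take $w=\Theta_a^{\kappa m}$. The
symbol of $\Theta_a$ is a coordinate on $\Sc$ independent of the symbols of
$\n$.

Now suppose that $[\q,\rf]=0$. Then $\rf$ is a non-abelian nilpotent Lie
algebra. So $\U(\rf)$ has a Weyl algebra as a quotient and satisfies no
polynomial identity. Let $\mathrm{St}$ be the standard alternating polynomial
of degree $\kappa m^2+1$. Choose elements of $\U(\rf)$ on which $\mathrm{St}$
is not zero, and lift them to polynomials in the $y_a$, $a\in\rf$. The value
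of $\mathrm{St}$ on the lifts is a non-zero element of the free
$\C[t]$-module $\W$. Specializing at a suitable $t\neq0$, we obtain a
non-zero value $w$ of $\mathrm{St}$ on elements of the centralizer $W^\q$.
The symbol of $w$ is $Q^\circ$-invariant, and $Q^\circ\Sc_\n=\Sc$. Hence the
symbol does not vanish identically on $\Sc_\n$.

Let $B$ be the image of $W$ in $\End Y$. The bimodule $B/\chi B$ has at most
$\kappa$ composition factors $\Hom_\C(S,S')$, with $S$ and $S'$ small. Since
$\ad\q$ acts semisimply on $B$, we get
$$\dim B^\q/\chi B^\q=\dim(B/\chi B)^\q\leq\kappa m^2.$$
Thus $B^\q$ is generated by $\kappa m^2$ elements as a $Z$-module. The
alternating multilinear polynomial $\mathrm{St}$ therefore vanishes on
$B^\q$, and $wY=0$.
\end{proof}

\subsection{Modules over the W-algebra}
\begin{propn}\label{upper}
For every $\delta>0$, there is $k_0$ such that
$$\dim\X_c^k\leq\dim\End_QV_0+\delta k^{2\rho+q-2}$$
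for all $k\geq k_0$, all $c\neq0$, and all $Q$-modules $V_0$.
\end{propn}
\begin{proof}
By (\ref{family}), a point of $\X^k_c$ is a $W$-module $Y$, semisimple over
$\q$, such that $Y=\sum_{i=1}^{n_0}F_{Ck}v_i$ for some vectors $v_i$. A
tangent vector at this point is a $Q$-invariant cocycle $W\to\End Y$. If it
is a coboundary, it is the coboundary of an element of $\End_QV_0$, because
$Q$ is reductive. So it is enough to prove that
\begin{equation}\label{goal}
\dim\Ext^1_W(Y,Y)=o(k^{2\rho+q-2})
\end{equation}
uniformly in $Y$.

Let $u_1,\dots,u_p\in W$ have symbols $\bar u_j$ whose common zero set in
$\Sc$ has dimension $d$. Put $J=\sum u_jW$. Then
\begin{equation}\label{growth}
\dim Y/\textstyle\sum u_jY\leq n_0\dim F_{Ck}/(F_{Ck}\cap J)
\leq n_0\dim\bigl(\C[\Sc]/(\bar u_1,\dots,\bar u_p)\bigr)_{\leq Ck}=O(k^d).
\end{equation}
The implied constant depends only on the symbols. In particular, it is
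unchanged when scalars are added to those $u_j$ of positive degree.

Write $Y=\oplus_\chi Y_\chi$, where $\chi$ is nilpotent on $Y_\chi$. Take
$z_1,z_2$ from Lemma \ref{two}, and let $c_1,c_2$ be their values at $\chi$.
Put
$$\bar Y_\chi=Y_\chi/\bigl((z_1-c_1)Y_\chi+(z_2-c_2)Y_\chi\bigr).$$
Let $S$ be a composition factor of $\bar Y_\chi$, and let $\tau$ be a weight
of $S/\n S$. Then $[\bar Y_\chi:S]$ does not exceed the dimension of the
$\tau$-weight space of $\bar Y_\chi/\n\bar Y_\chi$. Apply (\ref{growth}) to a
basis of $\n$, to the elements $a-\tau(a)$ for $a$ in a basis of $\tf$, and
to $z_1-c_1$, $z_2-c_2$. This gives $[\bar Y_\chi:S]\leq Ck^{\rho+\nu-2}$.
There are at most $\kappa$ such $S$, and there are no extensions between
different $Y_\chi$. So Lemma \ref{ext} yields
\begin{equation}\label{est1}
\dim\Ext^1_W(Y,Y)\leq C\len(Y)\,k^{\rho+\nu-2}.
\end{equation}

It remains to estimate the length. Fix $m$, and let $Y_1\subset Y$ be the
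least submodule such that $Y/Y_1$ has only small composition factors. By
(\ref{growth}), $\dim Y/\n Y\leq Ck^{\rho+b}$. Hence the number of large
composition factors of $Y$, counted with multiplicity, is at most
$Ck^{\rho+b}/m$. Within one $Y_\chi$, the Morita equivalence takes the
corresponding summand of $Y_1$ to $B'\varepsilon_1Y_\chi$, where
$\varepsilon_1$ is the sum of the $\varepsilon_S$ over the large $S$. The
space $\varepsilon_1Y_\chi$ is stable under $Z$. Therefore (\ref{gen}) gives
$\dim B'\varepsilon_1Y_\chi\leq\kappa\dim\varepsilon_1Y_\chi$. Summing over
$\chi$, we obtain
$$\len(Y_1)\leq\kappa Ck^{\rho+b}/m.$$
On the other hand, Lemma \ref{small} and (\ref{growth}) give
$$\len(Y/Y_1)\leq\dim Y/(Y_1+\n Y)\leq\dim Y/(wY+\n Y)
\leq C_mk^{\rho+b-1},$$
where $C_m$ depends on $m$. Since $m$ is arbitrary,
$\len(Y)=o(k^{\rho+b})$ uniformly in $Y$. Together with (\ref{est1}) and the
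equality $q=b+\nu$, this proves (\ref{goal}).
\end{proof}

\section{Vector bundles on coadjoint orbits}
\label{sMain}
\subsection{Quantization of sheaves of sections}
\begin{thm}\label{thmA}
Let $M=G/H$ be a coadjoint orbit of a connected complex reductive group.

1) Suppose that the Lie algebra $\h$ is reductive. Then the quantizations of
$M$ are the $\A_\ep$, where $\ep$ runs over the formal paths in $(\h^*)^H$.
For every $\ep$, there is an exact functor $V\mapsto\E_V$ which assigns to
each $H$-module $V$ a quantization of $V(M)$ over $\A_\ep$. If $V$ is one
dimensional, with $\h$ acting by $\alpha$, then $\E_V$ is an
$\A_\ep$-$\A_{\ep-\alpha}$-bimodule.

2) Suppose that $\h$ is not reductive. Then there is an equivariant vector
bundle on $M$ which has no quantization over any quantization of $M$.
\end{thm}
\begin{proof}
1) In the notation of Lemma \ref{stab}, Kostant's theorem \cite{K3}
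identifies $W$ with the tensor product of $\U(\q)$ and the center of
$\U(\kf)$. The elements $\Theta_a$, $a\in\rf$, commute with $\q$, so they are
central. Hence $a\mapsto y_a$ defines an isomorphism $\U(\h)[t]\simeq\W$, and
the characters are the formal paths in $(\h^*)^H$. The formula
$vy_a=\ep(y_a)v-av$ makes $V[[t]]$ an $\ep$-deformation of $V$. Now apply
Proposition \ref{crit}.

2) Take $k$ and $V_0$ as in Proposition \ref{lower}, and let
$\Sigma\subset\X_0^{C_0k}$ be the set of $H$-modules given there. Let $\X'$
be the intersection of $\X_0^{C_0k}$ with the closure of the union of the
fibers $\X_c^{C_0k}$, $c\neq0$. Then
$\dim\X'\leq\max_{c\neq0}\dim\X_c^{C_0k}$.

Let $V$ be the dual of a module from $\Sigma$, and suppose that $V(M)$ has a
quantization. By Proposition \ref{crit}, $V$ has an $\ep$-deformation $N$ for
some $\ep$. The dual left module $N^*=V_0[[t]]$ is a $\C[[t]]$-point of $\X$
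with $c=t$. At $t=0$, the element $y_a$ acts on it as $a+\ep_0(a)$, where $a$
denotes the action on $V^*$ and $\ep_0\in\h^*$ is the reduction of $\ep$.
Adding scalars to the generators preserves the condition defining
$\X^{C_0k}$. So the point $V^*\in\Sigma$, shifted by $\ep_0$, belongs to
$\X'$.

By Proposition \ref{upper}, for any $\delta>0$ and all large $k$, such points
of $\Sigma$ lie in a constructible set of dimension at most
$$\dim\End_QV_0+\delta(C_0k)^{2\rho+q-2}+\dim\h.$$
For small $\delta$ and large $k$, this is less than $\dim\Sigma$. The dual of
any remaining module from $\Sigma$ gives the required bundle.
\end{proof}

\subsection{Quantization of global sections}
\begin{thm}\label{thmB}
Let $M=G/H$ be as above, and let $\rho$ be the dimension of the unipotent
radical of $H$.

1) Suppose that $\rho\leq1$. Then there is a quantization of $M$ over which
every equivariant vector bundle has a global quantization. Moreover, the
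tensor product of global sections has a $G$-equivariant deformation $*$ with
the following properties. On $\C[M][[t]]$, it is an associative quantization
of the Kirillov bracket. For a function $a$ and sections $u,v$ of any two
equivariant bundles,
$$a*(u*v)=(a*u)*v.$$
In particular, the sections of each bundle form a left module. The sections
of a line bundle also form, under $*$, a right module over a possibly
different quantization of $\C[M]$.

2) Suppose that $\rho\geq2$. Then there is an equivariant vector bundle on
$M$ which has no global quantization over any quantization of $M$.
\end{thm}
\begin{proof}[Proof of part 1]
By Lemma \ref{stab}, either $e=0$ or $\lf=\q\oplus\mathfrak{sl}_2$. Let
$L_1\subset L$ be the stabilizer of $\C e$, and let $P=L_1U$, where $LU$ is a
parabolic subgroup with Levi factor $L$. Consider the twisted cotangent
bundle $\tilde M=G\times_P(s+\C e+\uf)$ of $G/P$. Since $\ad(s+ce)$ is
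invertible on $\uf$ for all $c$, we have $\tilde M=G\times_{L_1}(s+\C e)$. If
$e=0$, then $\tilde M=M$ is affine. Otherwise $\tilde M$ is a bundle over the
affine variety $G/L$ with fiber $T^*\mathbb{P}^1$, and the moment map
identifies the complement of the zero sections with $M$.

Choose a formal path $\la(t)$ in $(\p^*)^P$ with $\la(0)=(s,\cdot)$, where
$\p$ is now the Lie algebra of $P$. Let $\A$ be the microlocalization to
$\tilde M$ of the homogenized differential operators on $G/P$ with twist
$\la(t)/t$. Let $F$ be an $L_1$-module, regarded as a $P$-module, and let
$\mathcal F$ be the associated bundle on $G/P$. Then
$\A\tp_{\Oc_{G/P}}\mathcal F$ is an equivariant locally free $\A$-module. It
quantizes the pull-back $\tilde{\mathcal F}$ of $\mathcal F$ to $\tilde M$.

We extend each $H$-module $V$ to an $L_1$-module $F$. If $e=0$, take $F=V$.
Otherwise $H=Q\times\C$, and $L$ is the quotient of $Q\times SL_2$ by the
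subgroup generated by $(\gamma(-1),-1)$. An indecomposable $H$-module has the
form $\tau\tp S^m\C^2$, where $\tau$ is an irreducible $Q$-module. Tensor it
with the character of the Borel subgroup of $SL_2$ corresponding to the line
bundle $\Oc(j)$ on $\mathbb{P}^1$. For exactly one $j\in\{0,1\}$, the product
descends to $L_1$. We take this module for $F$ and extend the rule to direct
sums. Let $\E_V$ be the resulting $\A$-module. Note that $\E_\C=\A$.

On the fiber $T^*\mathbb{P}^1$, the bundle
$\mathcal{H}om(\tilde{\mathcal F},\tilde{\mathcal F}')$ is a sum of bundles
$\Oc(j)$ with $|j|\leq1$. For these $j$,
$$H^1(T^*\mathbb{P}^1,\Oc(j))=\bigoplus_{k\geq0}H^1(\mathbb{P}^1,\Oc(j+2k))=0.$$
Also, every section of $\Oc(j)$ outside the zero section extends across it,
because $H^0(\mathbb{P}^1,\Oc(j+2k))=0$ for $k<0$. As $G/L$ is affine, we
obtain in both cases
$$\Hom_M(V(M),V'(M))=\Hom_{\tilde M}(\tilde{\mathcal F},\tilde{\mathcal F}'),
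\qquad\Ext^1_{\tilde M}(\tilde{\mathcal F},\tilde{\mathcal F}')=0.$$
Therefore every morphism $V(M)\to V'(M)$ lifts, order by order in $t$, to an
$\A$-linear morphism $\E_V\to\E_{V'}$. Since $G$ is reductive, we can choose
the lifting $\ell_{V,V'}$ to be linear and $G$-equivariant, with
$\ell_{V,V}(\mathrm{id})=\mathrm{id}$. We extend it by $\C[[t]]$-linearity.

In particular, $u\mapsto\ell_{\C,V}(u)(1)$ identifies $\Gamma(V(M))[[t]]$
with $\Gamma(M,\E_V)$, so $\E_V$ is global. A section $v$ of $V'(M)$ defines
a morphism $(\,\cdot\tp v)\colon V(M)\to(V\tp V')(M)$, and we put
$$u*v=\ell_{V,V\tp V'}(\,\cdot\tp v)(u).$$
For $V=\C$, this is the action of $\A$ on $\E_{V'}$. The identity
$a*(u*v)=(a*u)*v$ says that the lifted morphism is $\A$-linear. If
$\dim V=1$, then $\ell_{V,V}$ identifies $\C[M][[t]]$ with
$\End_\A(\E_V)^{op}$. This algebra is a quantization of $\C[M]$ by
Proposition \ref{crit}, and $*$ is its right action.
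\end{proof}

\begin{proof}[Proof of part 2]
In view of Theorem \ref{thmA}, we may assume that $\h$ is reductive. Then
$H=Q\times R$ with $R$ abelian. Let $a_1,\dots,a_\rho$ be a homogeneous basis
of $\rf$. Consider the $H$-modules $V=\C[x]/(x^n)$ on which $Q$ acts
trivially, $a_1$ acts by $x$, and $a_i$, $i\geq2$, acts by a polynomial
$\phi_i(x)$ of degree less than $n$ with $\phi_i(0)=0$. They depend on
$(\rho-1)(n-1)$ parameters.

Suppose that $V(M)$ has a global quantization $\E$ over $\A_\ep$, and let $N$
be the corresponding deformation. The operators $\pi(a_i)$ commute. By the
Nakayama lemma,
$$N=\C[[t]][x]/(\Phi_1),\qquad\pi(a_1)=x,\qquad\pi(a_i)=\Phi_i(x)\quad(i\geq2).$$
Here $\Phi_1$ is monic of degree $n$ and reduces to $x^n$, while $\Phi_i$ has
degree less than $n$ and reduces to $\phi_i$. The coefficients of these
polynomials form a $\C[[t]]$-point of the affine space $\mathbb A^{\rho n}$.

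Let $K$ be an algebraic closure of $\C((t))$. Let $\af$ be a Cartan
subalgebra of $\lf$, and let $\Omega_L\subset\Omega$ be the Weyl groups of
$L$ and $G$. After extension of scalars to $K$, property 3 of Proposition
\ref{decomp} identifies the centers of $\U(\g_t)$ and $W_t$ with
$$Z_G=K[\af^*]^\Omega\subset Z_L=K[\af^*]^{\Omega_L}.$$
The central elements $y_{a_i}$ are polynomials on $\af^*$ with coefficients
in $\C[t^{\pm1}]$. The character $\ep$ restricts to the evaluation at some
$\la\in\af^*\tp K$. The algebra $Z_L$ acts on $N_K=N\tp K$ through a
surjection onto $K[x]/(\Phi_1)$.

Since $M$ is quasi-affine, $V(M)$ is generated by a finite dimensional
$G$-module $E$ of global sections. As $\E$ is global and $G$ is reductive, we
can lift $E$ equivariantly and obtain a surjection $\A_\ep\tp E\to\E$. On
jets, it is a homomorphism of right $\U(\g_t)$-modules, and its source is the
tensor product of $\hat\A_\ep$ with a finite dimensional module. By Kostant's
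theorem on tensor products, \cite[Theorem 5.1]{K2}, \cite[Theorem 2.5]{BG},
there is a finite set $\Lambda$ of distinct integral weights such that
\begin{equation}\label{kostant}
\prod_{\eta\in\Lambda}\bigl(z-z(\la+t\eta)\bigr)=0\quad\mbox{on }N_K,
\qquad z\in Z_G.
\end{equation}
So every point of the support of $N_K$ in $\mathrm{Spec}\,Z_L$ is the image
of some $\omega(\la+t\eta)$, with $\omega\in\Omega$ and $\eta\in\Lambda$.

We claim that each root of $\Phi_1$ has multiplicity at most $|\Omega|^2$.
Let $A$ be the local factor of $K[x]/(\Phi_1)$ at this root, and let
$\chi\subset Z_G$ be the maximal ideal under it. A generic $z\in\chi$
generates the ideal $\chi A$. For such $z$, at most $|\Omega|$ factors in
(\ref{kostant}) are non-invertible in $A$, and each of them equals $z$. Thus
$(\chi A)^{|\Omega|}=0$. Moreover,
$\dim A/\chi A\leq\dim Z_L/\chi Z_L\leq|\Omega|$. The claim follows.

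Fix $n>(\rk\g+1)|\Omega|^2$. Then $\Phi_1$ has $j>\rk\g+1$ distinct roots.
Let $m_k$ be the multiplicity of the $k$-th root, and let $(\omega_k,\eta_k)$
be a pair corresponding to it. At this root, $\pi(a_i)$ has the eigenvalue
$$p_{ik}(t,\la)=y_{a_i}(\la)-y_{a_i}\bigl(\omega_k(\la+t\eta_k)\bigr).$$
For given discrete data $\{m_k,\omega_k,\eta_k\}$, let
$\mathcal Y\subset\C^\times\times\mathbb A^{\rho n}$ consist of the points
$(c,\Phi)$ with the following property. For some $\la\in\af^*$, the numbers
$p_{1k}=p_{1k}(c,\la)$ are distinct, and
$$\Phi_1=\prod_{k=1}^j(x-p_{1k})^{m_k},\qquad
\Phi_i(p_{1k})=p_{ik}(c,\la)\quad(i\geq2).$$
This set is constructible, of dimension at most $1+\rk\g+(\rho-1)(n-j)$. Its
closure in $\C\times\mathbb A^{\rho n}$ meets the hyperplane $c=0$ in a set
of dimension at most
$$\rk\g+(\rho-1)(n-j)<(\rho-1)(n-1).$$
Our $\C[[t]]$-point defines a $K$-point of $\mathcal Y$ with $c=t$. Hence
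$(x^n,\phi_2,\dots,\phi_\rho)$ lies in this intersection. There are only
countably many choices of the discrete data, and countably many subvarieties
of smaller dimension cannot cover the complex affine space of the $\phi_i$.
Any module $V$ outside their union gives the required bundle.
\end{proof}

\begin{remark}
For $\rho=0$, the first part of Theorem \ref{thmB} recovers the products of
\cite[Theorem 8.5]{DM}, without their explicit expression through a dynamical
twist. On an orbit with non-reductive $\h$, Proposition \ref{crit} remains a
criterion for an individual bundle. We have not turned it into an explicit
list. Example \ref{sp} shows that even a bundle with irreducible fiber can
fail the criterion.
\end{remark}

\end{document}
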